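\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\df}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Compatible sequences]{Compatible sequences:\\ a short proof of G\'acs's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two infinite binary sequences \df{compatible} if some of their 0's can
be deleted so that no position carries a 1 in both.
G\'acs proved that two independent Bernoulli sequences with a small enough
density of 1's are compatible with positive probability.
We give a short, self-contained proof.
The probability of crossing a given word in the associated percolation is
supermultiplicative. Because of this, survival up to distance $N$ already
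implies that long walls of width $N$ are rare.
A contour argument then carries survival to the next scale.
No classification of bad configurations is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

A \df{delay sequence} is a sequence of integers $0=t(0)<t(1)<\dotsb$.
We think of $t(n)$ as the time at which the $n$th letter of a sequence is read.
Two infinite 0-1 sequences $x_0,x_1$ are \df{compatible} if they have delay
sequences $t_0,t_1$ under which every 1 is read together with a 0 of the
other sequence. That is, whenever $x_d(n)=1$, there is a $k$ with
$x_{1-d}(k)=0$ and $t_{1-d}(k)=t_d(n)$.
Deleting the 0's that are read alone gives the description in the abstract.

Let all letters of $X=(X(0),X(1),\dotsc)$ and $Y=(Y(0),Y(1),\dotsc)$ be
independent, each equal to 1 with probability $p$ and to 0 otherwise.
Winkler asked whether, for small $p>0$, these sequences have a positive
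chance of being compatible. G\'acs~\cite{Gacs04} showed that they do.

\begin{theorem}[Main]\label{t.main}
For every $p\le 10^{-150}$, the sequences $X$ and $Y$ are compatible with
positive probability.
\end{theorem}

The proof in~\cite{Gacs04}, which gives the threshold $10^{-246}$, builds a
hierarchy of walls and holes of many types and ranks.
Basu and Sly~\cite{BS14} derived the theorem from a general embedding
theorem, proved by recursive tail estimates for blocks of random length.
They also report an independent multi-scale proof by Sidoravicius.
The proof below tracks one probability per scale, on a fixed grid, and uses
no result from these papers or from percolation theory.

\subsection{A percolation}

We use the reformulation of~\cite{Gacs04}, with some redundant diagonal edges added.
Extend $X,Y$ to independent i.i.d.\ sequences indexed by $\ZZ$.
Three directed edges leave each point $(i,j)\in\ZZ^2$:
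\begin{itemize}
\item the edge to $(i+1,j)$, which is \df{open} if $X(i)=0$;
\item the edge to $(i,j+1)$, which is open if $Y(j)=0$;
\item the edge to $(i+1,j+1)$, which is open if $X(i)Y(j)=0$.
\end{itemize}
All other edges of these forms are \df{closed}.
An \df{open path} follows open edges in their direction.
Let $E_N$ be the event that for every integer $1\le t\le N$, some open path
leads from the origin to the segment $\{t\}\times[0,t]$.

\section{Outline of the proof}

\subsection{The main lemma}

We will prove the following estimate.

\begin{lemma}[Main]\label{l.main}
If $p\le 10^{-150}$, then $\Prob(E_N)\ge 1-2^{-300}$ for all $N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.main} from Lemma~\ref{l.main}]
We may assume $p>0$.
The events $E_N$ decrease, and on their intersection K\"onig's lemma gives an
infinite open path from the origin.
The same estimate holds for paths from $(1,1)$.
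So with probability at least $1-2^{-300}-p^2$, there is an infinite open path
from the origin whose first edge is diagonal.
Almost surely both sequences have 1's arbitrarily far to the right, and then
both coordinates of the path tend to infinity.

Number the edges of the path $0,1,2,\dotsc$.
Let $t_0(i)$ be the number of the edge on which the first coordinate passes
from $i$ to $i+1$. Define $t_1(j)$ likewise from the second coordinate.
These are delay sequences.
A letter 1 can be read only on a diagonal edge, and the other letter read on
that edge is then 0.
\end{proof}

\subsection{Renormalization}

The difficulty is that a letter acts on a whole column or row.
For example, a run of $\ell$ ones in $X$ can be crossed only where $Y$ has
$\ell$ consecutive zeros. It thus forms a long vertical wall with rare holes.
Several nearby walls combine into a worse one.
Much of the work in~\cite{Gacs04,BS14} goes into controlling such
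combinations from scale to scale.
We replace that work by two implications that feed each other.

\begin{enumerate}
\item If $E_N$ is very likely, then tall walls of width $N$ are rare.
This is a stopping time argument, and involves no scales.
\item If tall walls are rare up to some scale, then $E_N$ is very likely up
to the next scale.
Indeed, in the absence of tall walls, a large obstacle contains two smaller
ones that share no row and no column, and these occur independently.
\end{enumerate}

The wall-and-hole picture and the summable loss of slope come from~\cite{Gacs04}.
Measuring a word by its crossing probability, and seeking a power-law tail
for that quantity, is the idea of Basu and Sly~\cite{BS14}.
Hil\'ario, S\'a, Sanchis and Teixeira~\cite{HSST} used a fixed grid to
simplify proofs for related models.
Dual contours for oriented percolation (see~\cite{Durrett84}) and the
principle that a large bad event forces two small ones are standard.
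So is the iteration of a stopping time, familiar from inequalities of
John--Nirenberg type.
What appears to be new is implication~(1) and its use inside the induction,
through the Splitting Lemma~\ref{l.split}.

\subsection{The rest of the paper}

Section~\ref{s.walls} proves implication~(1).
Sections~\ref{s.contours} and~\ref{s.scale} contain the deterministic part of
implication~(2). Section~\ref{s.bounds} combines them to prove
Lemma~\ref{l.main}. The last two sections contain remarks.

\section{Walls and holes}\label{s.walls}

All rectangles are axis-parallel and have integer corners.
A \df{hole} in a rectangle is an open path inside it, from its left side to
its right side.
A rectangle without a hole is a \df{wall}.
(In~\cite{Gacs04}, these words refer to intervals of a single sequence.)

\begin{lemma}[Wall]\label{l.wall}
Suppose that $p\le 1/4$ and $\Prob(E_N)\ge 1-\eps$.
Then for every integer $r\ge1$, a given rectangle of width $N$ and height
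$4^rN$ is a wall with probability at most $(3\eps)^r+e^{-2^r}$.
\end{lemma}

\begin{proof}
For a word $u$ of length $t$, let $S(u)$ be the probability over $Y$ that an
open path leads from the origin to $\{t\}\times[0,t]$, when
$X(0)\dotsm X(t-1)=u$.
The empty word has $S=1$. A one-letter word has $S\ge1-p\ge3/4$, by the
diagonal edge. We claim that
\begin{equation}\label{e.super}
  S(uv)\ge S(u)S(v).
\end{equation}
Let $J$ be the least $j$ for which $(t,j)$ is reachable from the origin, with
$J=\infty$ if there is none. Thus $J\le t$ has probability $S(u)$.
With $u$ fixed, the event $J=j$ depends only on $Y(0),\dots,Y(j-1)$, whereas
paths starting at $(t,j)$ use only $Y(j),Y(j+1),\dotsc$.
So, given $J=j$, with probability $S(v)$ the path can be continued across
$v$ while rising by at most the length of $v$.
Summing over $j\le t$ gives~\eqref{e.super}.

If some prefix of $X$ of length at most $N$ has $S<2/3$, then
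$\Prob(\neg E_N\mid X)>1/3$.
By Markov's inequality, this happens with probability at most $3\eps$.

Now read $X(0),X(1),\dotsc$ and cut the sequence into pieces, ending the
current piece as soon as it has $S<2/3$.
Without its last letter a completed piece has $S\ge2/3$, so
by~\eqref{e.super} the whole piece has $S\ge\frac23\cdot\frac34=\frac12$.
The cuts are stopping times. Hence each piece, given the earlier ones, is
completed within $N$ letters with probability at most $3\eps$.
Except with probability at most $(3\eps)^r$, therefore, the word
$X(0)\dotsm X(N-1)$ consists of fewer than $r$ completed pieces and a
possibly empty remainder with $S\ge2/3$.
By~\eqref{e.super}, this word then has $S\ge2^{-r}$.

Fix such an $X$, and divide $[0,N]\times[0,4^rN]$ into $4^r$ squares.
They use disjoint parts of $Y$, and each has a hole with probability at least
$2^{-r}$.
The probability that none has a hole is at most
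$(1-2^{-r})^{4^r}\le e^{-2^r}$.
Other positions of the rectangle follow by translation invariance.
\end{proof}

\section{Contours}\label{s.contours}

\subsection{Notation}

The \df{cell} $(i,j)$ is the square $[i,i+1]\times[j,j+1]$. It lies in
\df{column} $i$ and \df{row} $j$, and its diagonal edge cuts it into two
triangles.
In formulas, a triangle $a$ stands for the coordinates $(a_x,a_y)$ of its
cell. For a vector $v=(v_x,v_y)$, put
\[
  |v|=|v_x|+|v_y|,\qquad h(v)=v_y-v_x .
\]

A \df{contour} is a finite sequence of triangles, consecutive ones sharing an
edge, that never crosses an open edge from the edge's left side to its right
side.
Sides are taken with respect to the direction of the edge, so the left side
faces north, west or northwest.
Triangles may repeat.
A contour \df{contains} another if the latter is a consecutive part of it.

We record three consequences of the definition.
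\begin{itemize}
\item[(C1)] Crossing an edge from right to left changes the cell by $(0,1)$,
$(-1,0)$ or $(0,0)$. So a contour from $a$ to $b$ that crosses only open
edges has $h(b-a)=|b-a|$.
\item[(C2)] A hole in a rectangle $R$ divides the triangles of the vertical
strip spanned by $R$ into those above the hole and those below it.
A contour staying in this strip cannot pass from above to below.
\item[(C3)] The reflection $(x,y)\mapsto(-y,-x)$ exchanges rows and columns.
It preserves the distribution of the set of open edges, viewed as segments,
and takes left sides to left sides.
It therefore takes contours to contours of the reflected configuration.
It also preserves $|v|$ and $h(v)$.
\end{itemize}

\subsection{Duality}

The next proof follows an interface, as in the game of Hex~\cite{Gale79}.

\begin{lemma}\label{l.dual}
Suppose that no open path leads from the origin to $\{t\}\times[0,t]$.
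Then the square $[0,t]^2$ contains a contour from some $a$ to some $b$, where
$a$ is in column $0$ or row $t-1$, $b$ is in row $0$, and $X(b_x)=1$.
\end{lemma}

\begin{proof}
Color the lattice points of the square red if they are reachable from the
origin, and blue otherwise.
Call an edge \df{mixed} if its ends differ in color.
The east side of the square is blue.
The red points of the south side form a nonempty initial segment, so this
side has exactly one mixed edge.
That edge is closed, so the triangle $b$ above it has $X(b_x)=1$.

Every triangle has zero or two mixed edges.
Enter $b$ from the south, and keep leaving each triangle through its other
mixed edge.
No triangle can be repeated, so we leave the square through another mixed
edge, which must be on the west or north side.
Now traverse this walk backwards.
At every edge crossed, the red end is on the walker's right: this holds at
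the final, southward crossing, and it is preserved across each triangle.
A walker who crosses an edge from its left side to its right side has the
tail of the edge on the right.
Such an edge thus leads from red to blue, and is closed.
\end{proof}

\section{The scaled-up structure}\label{s.scale}

\subsection{Obstacles}

It is convenient to number the scales from 10. For $k\ge10$, let
\[
  n_{10}=1,\qquad n_{k+1}=8^kn_k,\qquad
  \sigma_k=\tfrac12+2^{7-k}\in(\tfrac12,1).
\]
A \df{$k$-obstacle} is a contour, from $a$ to $b$ say, such that
$|z-a|\le n_k$ for all its triangles $z$, and
\[
  |b-a|=n_k,\qquad h(b-a)<\sigma_kn_k .
\]
In particular, it has at least two triangles.
We will use the function $\psi_k(v)=h(v)-\sigma_k|v|$, which satisfies
\begin{equation}\label{e.psi}
  \psi_k(v+v')\ge\psi_k(v)+\psi_k(v'),\qquad \psi_k(v)\ge-2|v|.
\end{equation}

\begin{lemma}\label{l.drift}
Suppose that a contour from $a$ to $b$ contains no $k$-obstacle.
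\begin{itemize}
\item[(a)] We have $\psi_k(b-a)\ge-2n_k$.
\item[(b)] If $h(b-a)\le0$, then $|z-a|+|b-z|\le8n_k$ for every triangle $z$
of the contour.
\end{itemize}
\end{lemma}

\begin{proof}
Each step moves the cell by distance at most 1.
Cut the contour into successive parts, ending each part when it first reaches
distance $n_k$ from its own start.
No completed part is a $k$-obstacle, so its displacement has $\psi_k\ge0$.
The displacement of the remainder has $\psi_k\ge-2n_k$.
Now~\eqref{e.psi} gives~(a).
Applying~(a) before and after $z$ gives
$h(b-a)\ge\frac12(|z-a|+|b-z|)-4n_k$, which implies~(b).
\end{proof}

\subsection{Splitting an obstacle}

A \df{$k$-block} is a square of side $n_k$ with corners in $n_k\ZZ^2$.
On the $k$-block $B$ with upper left corner $(x,y)$ stands the rectangle
\[
  R(B)=[x-10n_k,\;x+10n_k]\times[y,\;y+20\cdot4^kn_k].
\]
Call $B$ \df{walled} if $R(B)$ is a wall, or if this holds after reflecting
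both $B$ and the configuration as in~(C3).

\begin{lemma}[Splitting]\label{l.split}
A $(k+1)$-obstacle that visits no walled $k$-block contains two $k$-obstacles
whose starting columns differ by at least $3n_k$.
It also contains two whose starting rows differ by at least $3n_k$.
\end{lemma}

\begin{proof}
By~(C3), it is enough to treat columns.
Write $n=n_k$ and $\psi=\psi_k$, and let $\pi$ be a counterexample.
Then all $k$-obstacles contained in $\pi$ lie in a strip $V$ of $5n$
consecutive columns.
We show that $\pi$ has to descend a long way along $V$, and that a hole
prevents this.

The total displacement $v$ of $\pi$ satisfies
\[
  \psi(v)<(\sigma_{k+1}-\sigma_k)\,n_{k+1}=-64\cdot4^kn .
\]
By Lemma~\ref{l.drift}(a), $\pi$ contains a $k$-obstacle, so it visits $V$.
Let $a$ and $b$ be its first and last triangles in $V$.
The part of $\pi$ up to $a$ and the part from $b$ on contain no $k$-obstacle,
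as each has only one triangle in $V$.
Hence $\psi(b-a)\le\psi(v)+4n$.
Since $|b_x-a_x|<5n$, it follows from~\eqref{e.psi} that
\[
  \psi(0,\,b_y-a_y)\le\psi(b-a)+10n\le\psi(v)+14n<-42\cdot4^kn .
\]
Upward vectors have $\psi\ge0$, and always $\psi\ge-2|\cdot|$. Therefore
\[
  a_y-b_y>21\cdot4^kn .
\]

Let $B$ be the $k$-block containing $b$.
It is not walled, so $R(B)$ has a hole $\gamma$.
The vertical strip $V'$ spanned by $R(B)$ includes all columns within $9n$
of $b_x$, and hence all columns within $4n$ of $V$.
The triangle $b$ is below $\gamma$, and by the last inequality $a$ is above
$\gamma$.
So $\pi$ makes two successive visits to $V$, at triangles $c$ and $d$, with
$c$ above $\gamma$ and $d$ below it.
Let $\pi'$ be the part of $\pi$ from $c$ to $d$.
We claim that $\pi'$ stays in $V'$, which contradicts~(C2).

This is clear if $\pi'$ is a single step.
Otherwise $\pi'$ leaves $V$ on one side and returns from the same side.
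Then $c$ and $d$ are in the same column, so $h(d-c)=d_y-c_y\le0$.
No two consecutive triangles of $\pi'$ are in $V$, so $\pi'$ contains no
$k$-obstacle.
By Lemma~\ref{l.drift}(b), each of its triangles $z$ has
$2|z_x-c_x|\le8n$, and so lies in $V'$.
\end{proof}

Two applications give separation in both coordinates at once.

\begin{lemma}\label{l.two}
A $(k+2)$-obstacle that visits no walled $k$-block and no walled
$(k+1)$-block contains two $k$-obstacles whose starting cells differ by at
least $3n_k$ in both coordinates.
\end{lemma}

\begin{proof}
Lemma~\ref{l.split} gives $(k+1)$-obstacles $\pi_1,\pi_2$ whose starting
columns differ by at least $3n_{k+1}$.
Every column visited by $\pi_1$ is then at distance at least
$n_{k+1}\ge3n_k$ from every column visited by $\pi_2$.
By the same lemma, each $\pi_i$ contains $k$-obstacles starting in rows $y_i$
and $y_i'\ge y_i+3n_k$.
Since $(y_1'-y_2)+(y_2'-y_1)\ge6n_k$, one of these two differences is at
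least $3n_k$. Take the corresponding pair.
\end{proof}

\section{Probability bounds}\label{s.bounds}

Let $\delta_k$ be the probability that some $k$-obstacle starts in a given
$k$-block. Let $w_k$ be the probability that a given $k$-block is walled.

\begin{lemma}\label{l.bounds}
For all $k\ge10$ and $N\le8n_{k+1}$, with $M_k=2^{12k+10}$, we have
\begin{align}
  \delta_k&\le6n_kp,\label{e.base}\\
  \delta_{k+2}&\le M_k^2\delta_k^2+M_k(w_k+w_{k+1}),\label{e.rec}\\
  \Prob(\neg E_N)&\le9p+\sum_{j=10}^{k}2^{6j+7}\delta_j.\label{e.origin}
\end{align}
\end{lemma}

\begin{proof}
A $k$-obstacle starting in a $k$-block stays in the $3\times3$ square of
$k$-blocks centered there.
Whether one exists depends only on the $3n_k$ letters of $X$ and the $3n_k$
letters of $Y$ that belong to the columns and rows of this square.
If all these letters are 0, then by~(C1) none exists.
This proves~\eqref{e.base}.
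It also shows that the events in question are independent for two $k$-blocks
whose positions differ by at least $3n_k$ in both coordinates.

A $(k+2)$-obstacle starting in a given $(k+2)$-block stays in a square made
of $9(n_{k+2}/n_k)^2=9\cdot2^{12k+6}\le M_k$ blocks of scale $k$, and of
fewer blocks of scale $k+1$.
By Lemma~\ref{l.two}, either one of these blocks is walled, or $k$-obstacles
start in two of the $k$-blocks that are separated as above.
A union bound gives~\eqref{e.rec}.

Suppose that $E_N$ fails, and take the contour from $a$ to $b$ that
Lemma~\ref{l.dual} gives for some $t\le N$.
Then $h(a)\ge0\ge h(b)$.
Let $m\le t-1$ be the largest coordinate of any of its cells, attained at the
triangle $z$. We have
\[
  |z-a|+|b-z|\ge m,
\]
since the left side is at least $z_x+z_y$ if $a_x=0$, and at least $t-1$ if
$a_y=t-1$.
If $m\le8$, then one of $X(0),\dots,X(8)$ is 1, which has probability at most
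$9p$.
Otherwise $8n_j<m\le8n_{j+1}$ for some $10\le j\le k$.
By Lemma~\ref{l.drift}(b), the contour then contains a $j$-obstacle.
Its starting cell has both coordinates in $[0,8n_{j+1}]$, and these cells are
covered by $(8^{j+1}+1)^2\le2^{6j+7}$ blocks of scale $j$.
This proves~\eqref{e.origin}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.main}]
We show by induction that
\begin{equation}\label{e.ind}
  \delta_j\le2^{-40j}\qquad\text{for all } j\ge10 .
\end{equation}
For $j=10,11$ this follows from~\eqref{e.base}, since $n_j\le2^{30}$ and
$p<2^{-498}$.

Let $k\ge10$, and assume~\eqref{e.ind} for $j\le k+1$.
Then~\eqref{e.origin}, with $k+1$ in place of $k$, gives
\begin{equation}\label{e.survive}
  \Prob(\neg E_N)\le9p+\sum_{j\ge10}2^{7-34j}\le2^{-300}
  \qquad\text{for all }N\le8n_{k+2}.
\end{equation}
For $j\in\{k,k+1\}$ we have $20n_j\le8n_{k+2}$.
So Lemma~\ref{l.wall} applies with $N=20n_j$, $r=j$ and $\eps=2^{-300}$.
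Using~(C3) and $2^j\ge100j$, we obtain
\[
  w_j\le2\bigl((3\cdot2^{-300})^j+e^{-2^j}\bigr)\le2^{-100j}.
\]
Substituting into~\eqref{e.rec},
\[
  \delta_{k+2}\le2^{20-56k}+2^{11-88k}\le2^{21-56k}\le2^{-40(k+2)},
\]
where the last step uses $16k\ge101$.
This completes the induction.
Hence~\eqref{e.survive} holds for every $k$, and so for every $N$.
\end{proof}

\section{Related synchronization problems}

Compatibility is one of the three clairvoyant problems surveyed by
Grimmett~\cite{Grimmett}.
The second asks for a schedule that keeps two random walks on a large
complete graph apart. It was solved by G\'acs~\cite{Gacs11}, and again by
Basu, Sidoravicius and Sly~\cite{BSS}.
The third asks for an embedding, with bounded gaps, of one random sequence
into another. It was solved in~\cite{BS14} and~\cite{Gacs12}.
In another direction, Kesten, de Lima, Sidoravicius and Vares~\cite{KLSV}
constructed deterministic fractal sequences that are compatible with a random
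one with positive probability.
None of these results is reproved here.

\section{Conclusions}

The induction never examines why a stretch of $X$ is hard to cross.
It needs only that crossing probabilities are supermultiplicative, and that a
single letter costs at most a constant factor.
It would be interesting to know whether the same approach shortens the proofs
for the other two problems.
The constants above were chosen for easy checking, and they say little about
the true threshold, which Tromp's simulations, reported in~\cite{Gacs04},
suggest is at least about $0.3$.

\end{document}
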